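# Destabilization of an electrically driven annular film by circular Couette flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the linear stability of a suspended annular film of conducting fluid that is driven by a radial voltage and sheared by rotation of its inner edge. Earlier work concluded that the shear always delays the onset of electroconvection. We prove that this is false, keeping the exact nonlocal relation between charge and potential. For any film and inner electrode, a slow rotation lowers the critical control parameter $\mathcal R_c$ once the outer electrode is far enough away, and the reduction factor is unbounded. Let $\alpha$ be the radius ratio, $L=\ln(1/\alpha)$, $\beta$ the Reynolds number based on the inner radius, and $c=2\ln2-1$. Without shear, $\mathcal R_c$ is at least a constant times $L^2$. For small $\beta$ and $L\ge4\pi/\beta+\ln(1/\beta)$, we obtain $\mathcal R_c=(3\beta^2L^2/32c)[1+O(\beta^{1/2})]$, with critical mode number $m_c=1$. The conducting state becomes stable again near $5\mathcal R_c/3$. For a suitable $\beta\approx4\pi/L$, the threshold tends to $3\pi^2/2c\approx38.3$ as $\alpha\to0$. The radius ratios involved are far smaller than those used in experiments.

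## I. Introduction

We ask whether circular Couette flow always stabilizes a two-dimensional annular film against electroconvection. A voltage between the edges of the film charges its free surfaces, and the force on this charge drives convection when a control parameter $\mathcal R$ exceeds a critical value $\mathcal R_c$. Rotating the inner edge adds a shear with Reynolds number $\mathcal Re$. The system has been realized with smectic A liquid crystals [1,2].

Daya, Deyirmenjian and Morris [1] formulated the linear stability problem and solved it by truncated expansions. Their main result was that shear suppresses the onset,
$$\mathcal R_c(\alpha,\mathcal Re)>\mathcal R_c(\alpha,0),\tag{1.1}$$
and their experiments agreed. Equation (1.1) was later stated to hold for any radius ratio $\alpha$ and Prandtl number $\mathcal P$ [3]. Direct simulations supported the same conclusion [4]. Other work has treated the amplitude equation without shear [5], the continuation of rotating waves [6], and the well-posedness of related models [7]. We know of no proof of Eq. (1.1) and no earlier counterexample.

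We show here that Eq. (1.1) fails in wide annuli. We also determine what replaces it, by finding the stability diagram at small rotation rate and small current, uniformly in $\alpha$. The diagram contains an unstable tongue between two explicit parabolas, far below the unsheared threshold. The proof uses neither a local approximation to the electrostatics nor a truncation.

The new instability has azimuthal mode number one, whose special role is known from the theory of plane exterior flows. Hillairet and Wittwer [8] exploited the fact that a swirl changes the radial decay exponents of the vorticity. Maekawa [9] proved that the flow outside a slowly rotating disk is stable, and Higaki [10] extended this to flows with suction. In those stability problems the delicate case is mode one, at frequencies exponentially small in the inverse rotation rate. We meet the same regime. The new element is the effect of the electrical force on it.

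Sections II and III describe the model and its base state. In Section IV we state the result and dispose of all modes but one. Section V shows that the nonlocal electrical force on that mode equals a simple local term plus a controlled remainder. Section VI derives necessary conditions for growth, and Section VII constructs the growing mode. Section VIII discusses the mechanism and the limits of the result, and Section IX is a summary.

## II. The Governing Equations

We use the model of Ref. [1] without change. The film occupies $r_i<r<r_o$ in the plane $z=0$, and plate electrodes fill the rest of that plane. Its two-dimensional density, viscosity and conductivity are $\rho$, $\eta$ and $\sigma$. The inner electrode is at voltage $V$ and rotates with angular frequency $\omega\ge0$. The outer electrode is grounded and at rest.

Since we consider wide gaps, we scale lengths by $r_i$ instead of $d=r_o-r_i$. Time, potential and charge density are scaled by $\epsilon_0r_i/\sigma$, $V$ and $\epsilon_0V/r_i$. The film is then $1<r<e^L$, where $L=\ln(1/\alpha)$ and $\alpha=r_i/r_o$. The velocity $\mathbf u$ is divergence free and obeys no-slip conditions, and
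$$\mathcal Q^{-1}(\partial_t+\mathbf u\cdot\nabla)\mathbf u=-\nabla P+\nabla^2\mathbf u-\mathcal R\,q\nabla\Psi,\tag{2.1}$$
$$(\partial_t+\mathbf u\cdot\nabla)q=\nabla^2\Psi.\tag{2.2}$$
The potential is harmonic off the plane, and $q$ is minus the jump in its $z$ derivative. Equivalently,
$$q=2\Lambda\Psi,\tag{2.3}$$
where $\Lambda=(-\nabla^2)^{1/2}$ acts on the whole plane, electrodes included.

The dimensionless parameters, and their relations to those of Ref. [1], are
$$\mathcal R=\frac{\epsilon_0^2V^2}{\sigma\eta},\qquad
\mathcal Q=\frac{\epsilon_0\eta}{\rho\sigma r_i}=\frac{1-\alpha}{\alpha}\,\mathcal P,\qquad
\beta=\frac{\rho\omega r_i^2}{\eta(1-\alpha^2)}=\frac{\alpha\,\mathcal Re}{(1-\alpha)(1-\alpha^2)}.\tag{2.4}$$
The Prandtl number $\mathcal Q$ depends only on the film and the inner electrode. It stays fixed when the outer electrode is moved away. We also use
$$S=\mathcal R/L^2,\tag{2.5}$$
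which is proportional to the square of the conduction current $2\pi\sigma V/L$.

## III. The base state

The Couette flow has angular velocity $\mathcal Q\beta(r^{-2}-\alpha^2)$. A rigid rotation does not affect stability in two dimensions [1], so we work in the frame in which $\mathbf u^{(0)}=(\mathcal Q\beta/r)\hat{\boldsymbol\theta}$.

On the film, $\Psi^{(0)}=1-L^{-1}\ln r$. On the whole plane, therefore, $-\nabla^2\Psi^{(0)}=[\delta(r-1)-\delta(r-e^L)]/(Lr)$. Applying $2\Lambda^{-1}$, whose kernel is $1/(\pi|\mathbf r-\mathbf r'|)$, gives
$$q^{(0)}=\frac2L\left[\frac1rF(r^{-2})-\alpha F(\alpha^2r^2)\right],\qquad F(w)={}_2F_1(\tfrac12,\tfrac12;1;w)=\sum_{j\ge0}a_jw^j.\tag{3.1}$$
This is the charge density of Ref. [1], written with arguments less than one.

Put $x=\ln r$ and define $h$ by $\partial_rq^{(0)}=-2h(x)/(Lr^2)$. Then
$$h=1+\sum_{j\ge1}(2j+1)a_je^{-2jx}+\sum_{j\ge1}2j\,a_je^{-(2j+1)(L-x)}.\tag{3.2}$$
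Since $a_0=1$ and $a_{j+1}/a_j=(2j+1)^2/(2j+2)^2$, the numbers $(2j+1)a_j$ decrease from 1. With $\hat x=\min(x,L-x)$, it follows that
$$0\le h-1\le\frac{2}{e^{2\hat x}-1}\le\min(\hat x^{-1},\hat x^{-2}).\tag{3.3}$$
This bound includes the divergences at both edges of the film.

## IV. Linear Stability Analysis

Let the perturbations of the stream function, potential and charge be $(\phi,\Psi,q)\,e^{im\theta+\mathcal Q\mu t}$. The growth exponent in the laboratory frame is $\mathcal Q(\mu+im\beta\alpha^2)$. With $\nabla_m^2=\partial_r^2+r^{-1}\partial_r-m^2/r^2$, the stability equations of Ref. [1] for $m\ne0$ read
$$\nabla_m^4\phi-\left(\mu+\frac{im\beta}{r^2}\right)\nabla_m^2\phi=\frac{im\mathcal R}{r}\left(q\,\partial_r\Psi^{(0)}-\Psi\,\partial_rq^{(0)}\right),\tag{4.1}$$
$$\nabla_m^2\Psi-\frac{im}{r}\phi\,\partial_rq^{(0)}=\mathcal Q\left(\mu+\frac{im\beta}{r^2}\right)q.\tag{4.2}$$
Here $q$ is given by Eq. (2.3), with $\Psi$ extended by zero onto the electrodes. We require $\phi\in H_0^2$ and $\Psi\in H_0^1$, so that $\phi=\partial_r\phi=\Psi=0$ at both edges.

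We call the base state *stable* if there is no eigenvalue with $\operatorname{Re}\mu\ge0$, and *unstable* if there is one with $\operatorname{Re}\mu>0$. The critical value $\mathcal R_c$ is the infimum of the $\mathcal R>0$ at which it is not stable. We denote Euler's constant by $\gamma_E$ and define, for $\beta>0$,
$$c=2\ln2-1,\qquad\Delta=\frac{8cS}{\beta^2}-1.\tag{4.3}$$

**Theorem.** *Fix any $\mathcal Q_*>0$. There are positive constants $\varepsilon_*$ and $A$, depending only on $\mathcal Q_*$, such that the following holds for $0<\alpha<1$, $0<\mathcal Q\le\mathcal Q_*$, $0\le\beta\le\varepsilon_*$ and $0<S\le\varepsilon_*$. All modes with $m\ne\pm1$ decay, and:*

*(i) If $\beta=0$, or if $L\le4\pi/\beta-A$, the base state is stable.*

*(ii) If $|\Delta|\ge1/\pi+A\beta^{1/2}$, the base state is stable.*

*(iii) Let $L\ge4\pi/\beta+\ln(1/\beta)$. The base state is stable if $|\Delta|\ge\frac14+A\beta^{1/2}$ and unstable if $|\Delta|\le\frac14-A\beta^{1/2}$. In the latter case the mode $m=1$ has a growing solution with*
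$$\mu=4\exp\left[-2\gamma_E-\frac{8\pi}{\beta}+2\pi i\Delta+O(\beta^{1/2})\right].\tag{4.4}$$

Under the condition on $L$ in (iii), the theorem gives
$$\mathcal R_c(\alpha,\mathcal Re)=\frac{3\beta^2L^2}{32c}\left[1+O(\beta^{1/2})\right],\qquad\mathcal R_c(\alpha,0)\ge\varepsilon_*L^2.\tag{4.5}$$
The ratio of the two thresholds is $O(\beta^2)$, which contradicts Eq. (1.1).

The proof occupies the rest of this section and Sections V–VII. We write $\varepsilon=\beta+S$ and take it sufficiently small. Constants implied by $O(\cdot)$ and $\lesssim$ depend only on $\mathcal Q_*$. In particular they are independent of $L$ and $\mu$.

For $m\ne\pm1$ we use the standard balance of kinetic and electrostatic energy (compare Ref. [7]). Multiply the linearized Eq. (2.1) by $\bar{\mathbf u}$ and the linearized Eq. (2.2) by $\mathcal R\bar\Psi$, integrate over the film, and add the real parts. The terms in $q^{(0)}$ cancel after an integration by parts. With $L^2$ norms over the film,
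$$\begin{aligned}&\operatorname{Re}\mu\left(\|\mathbf u\|^2+\mathcal R\mathcal Q\int q\bar\Psi\right)+\|\nabla\mathbf u\|^2+\mathcal R\|\nabla\Psi\|^2\\&\qquad=\operatorname{Re}\int\left(\frac{2\beta}{r^2}u_r\bar u_\theta+\frac{\mathcal R}{Lr}q\bar u_r-\frac{im\mathcal R\mathcal Q\beta}{r^2}q\bar\Psi\right).\end{aligned}\tag{4.6}$$
Equation (2.3) gives $\int q\bar\Psi\ge0$ and $\|q\|\le2\|\nabla\Psi\|$. For $m=0$ the right side of Eq. (4.6) vanishes, since $u_r=0$. For $|m|\ge2$ the Cartesian components of $\mathbf u$ have nonzero angular wavenumbers $m\pm1$, so $\|\mathbf u/r\|\le\|\nabla\mathbf u\|$. Using also $r\ge1$, we bound the right side by
$$(\beta+S^{1/2})\|\nabla\mathbf u\|^2+(2\mathcal Q\beta+S^{1/2})\mathcal R\|\nabla\Psi\|^2.$$
Hence $\operatorname{Re}\mu<0$ for small $\varepsilon$.

The mode $m=-1$ is the complex conjugate of $m=1$, so only $m=1$ remains. We set
$$\phi=rU(x),\qquad W=U',\qquad\Psi=\frac{2i}{L}\psi(x),$$
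where a prime denotes $d/dx$. We define operators $M$ and $B$ by
$$\Lambda\left[f(x)e^{i\theta}\right]=r^{-1}(Mf)(x)e^{i\theta},\qquad Bf=-f''+(4+\mu e^{2x})f.\tag{4.7}$$
We have $\nabla_1^2(rU)=r^{-1}(W'+2W)$ and $\nabla_1^2(r^{-1}f)=r^{-3}(f''-2f')$. Equations (4.1) and (4.2) thus become, exactly,
$$-(BW+i\beta W+2i\beta U)'=4S(M-h)\psi,\tag{4.8}$$
$$\psi-\psi''+2\mathcal Q(\mu e^x+i\beta e^{-x})M\psi=hU,\tag{4.9}$$
with $U\in H_0^2(0,L)$ and $\psi\in H_0^1(0,L)$.

## V. Linear Stability: Reduction of the nonlocal force

From now on $\operatorname{Re}\mu\ge0$, $\langle f,w\rangle=\int_0^Lf\bar w\,dx$ and $\|f\|^2=\langle f,f\rangle$. On $\mathcal H=H_0^1(0,L)$ we use
$$[f]^2=\|f'\|^2+|\mu|\,\|e^xf\|^2,\qquad\|f\|_\mu^2=\|f\|^2+[f]^2.\tag{5.1}$$
Let $x_\mu$ be the point of $[0,L]$ nearest to $-\frac12\ln|\mu|$, with $x_\mu=L$ if $\mu=0$. It marks the distance to which vorticity diffuses at this frequency. The Cauchy–Schwarz inequality gives, for $f\in\mathcal H$,
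$$\sup|f|\le\|f\|_\mu,\qquad\int_{x_\mu}^L|f|\,dx\le[f],\qquad\int_0^L|f|\,dx\le(1+x_\mu)^{1/2}\|f\|_\mu.\tag{5.2}$$
We also have the Hardy inequalities
$$\|f/\hat x\|\le2\|f'\|,\qquad\|e^{\pm x}f\|\le\|e^{\pm x}f'\|.\tag{5.3}$$
Since $|\arg\mu|\le\pi/2$ (we set $\arg0=0$),
$$\operatorname{Re}\left(e^{-i(\arg\mu)/2}\langle Bf,f\rangle\right)\ge2^{-1/2}\|f\|_\mu^2.\tag{5.4}$$
Thus $B$ maps $\mathcal H$ onto its dual, and its inverse has norm at most $\sqrt2$.

Part 1 of the Appendix establishes three properties of the charge operator. For $f,w\in\mathcal H$,
$$\langle e^xMf,f\rangle\ge0,\qquad\|e^{\pm x}Mf\|\lesssim\|e^{\pm x}f'\|,\tag{5.5}$$
$$|\langle Mf-f+cf',w\rangle|\lesssim\|f'\|\,\|w'\|.\tag{5.6}$$

We first solve Eq. (4.9) for a given $U\in H_0^2$. Let $\mathcal A(\psi,w)$ be the sesquilinear form of its left side. By Eq. (5.5),
$$\operatorname{Re}\left(e^{-i(\arg\mu)/2}\mathcal A(w,w)\right)\ge\left(2^{-1/2}-O(\beta)\right)\|w\|_{H^1}^2.$$
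The Lax–Milgram theorem gives a unique solution $\psi$, which is analytic in $\mu$ for $\operatorname{Re}\mu>0$. In particular, an eigenfunction must have $U\ne0$. We claim that
$$\|\psi-U\|_{H^1}\lesssim\|W\|_\mu.\tag{5.7}$$
For $|\mu|\le1$, write
$$\mathcal A(\psi-U,w)=\langle(h-1)U,w\rangle-\langle W,w'\rangle-2\mathcal Q\langle(\mu e^x+i\beta e^{-x})MU,w\rangle.$$
By Eqs. (3.3), (5.3) and (5.5), the right side is $O(\|W\|+|\mu|\,\|e^xW\|)\,\|w\|_{H^1}$. Since $|\mu|\le|\mu|^{1/2}$, this proves the claim. For $|\mu|\ge1$ we have $\|U\|\le\|e^xW\|\le\|W\|_\mu$. Then $\|U\|_{H^1}$ and $\|hU\|$, and hence $\|\psi\|_{H^1}$, are all $O(\|W\|_\mu)$, and the claim again follows.

We can now evaluate the electrical force. For $\chi\in H_0^2$,
$$\langle(M-h)\psi,\chi\rangle-c\langle U,\chi'\rangle=\langle M\psi-\psi+c\psi',\chi\rangle+c\langle\psi-U,\chi'\rangle-\langle(h-1)\psi,\chi\rangle.\tag{5.8}$$
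Each term on the right is $O(\|W\|_\mu\|\chi'\|)$. For the first two this follows from Eqs. (5.6) and (5.7). For the third we use $h-1\le\hat x^{-2}$ and apply Hardy's inequality to both factors.

The functions $W$ and $\chi'$ range over the subspace $\mathcal H_0\subset\mathcal H$ of functions with zero integral. Denote the right side of Eq. (5.8) by $-\frac14\langle EW,\chi'\rangle$. We extend this form to $\mathcal H$ by applying to both arguments a projection onto $\mathcal H_0$ of norm $O(1)$, for example the orthogonal one. Then $E$ maps $\mathcal H$ to its dual with norm $O(1)$.

Let $g=2i\beta-4cS$. Equation (4.8) states that $(B+i\beta+SE)W+gU$ annihilates $\mathcal H_0$, so that it equals a constant $C$. The eigenvalue problem is therefore equivalent to
$$(B+i\beta+SE)W=Y,\qquad Y(x)=C-g\int_0^xW\,dx,\tag{5.9}$$
for a nonzero $W\in\mathcal H$, together with the condition $\int_0^LW\,dx=0$. Since $g\ne0$, that condition can be written
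$$Y(L)=C.\tag{5.10}$$
No approximation has been made. The electrical force appears as the real part of $g$ and as the bounded perturbation $SE$.

## VI. Linear Stability: Necessary conditions for growth

We introduce the viscous response to a uniform forcing and an associated complex length,
$$b=B^{-1}1,\qquad\ell(\mu)=4\int_0^Lb\,dx.$$
The function $b$ is close to $1/4$ between $0$ and $x_\mu$ and decays beyond. More precisely, part 2 of the Appendix proves that
$$\sup|b|+[b]\lesssim1,\qquad\|b\|_\mu^2\lesssim1+x_\mu,\qquad\int_0^{x_\mu}|1-4b|^2dx\lesssim1,\tag{6.1}$$
$$\ell=x_\mu+O(1),\qquad\operatorname{Im}\ell=-4\operatorname{Im}\mu\,\|e^xb\|^2,\qquad|\operatorname{Im}\ell|\le1,\tag{6.2}$$
and that for $1\le x_\mu\le L-1$,
$$\ell=-\tfrac12\ln\mu+\ln2-\gamma_E+O(e^{-x_\mu}+e^{x_\mu-L}).\tag{6.3}$$

Consider any solution of Eq. (5.9), whether or not it satisfies Eq. (5.10). Define
$$a=1+\frac{i\beta}4,\qquad p=\frac ga,\qquad Z=aW-bY,\qquad X=\exp\left(p\int_0^xb\,dx\right),\qquad y=\sup|Y|.$$
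Because $Y'=-gW$, we have $B(bY)=Y+g(2b'W+bW')$. This yields the two exact relations
$$BZ=\frac{i\beta}{4}(B-4)W-SEW-g(2b'W+bW'),\tag{6.4}$$
$$(XY)'=-pXZ.\tag{6.5}$$
The dual norm of $(B-4)W$ is at most $[W]$. Equations (5.4), (6.1) and (6.4) therefore give
$$\|Z\|_\mu\lesssim\varepsilon\,([W]+\sup|W|)+S\|W\|_\mu\lesssim\varepsilon\|W\|_\mu.\tag{6.6}$$
We insert this in $aW=bY+Z$ and use $(bY)'=b'Y-gbW$, to obtain
$$[W]+\sup|W|\lesssim y+\varepsilon\|W\|_\mu,\qquad\|W\|_\mu\lesssim(1+x_\mu)^{1/2}y.\tag{6.7}$$
In the second bound a term $O(\varepsilon)\|W\|_\mu$ has been absorbed on the left.

Now suppose that $W$ is an eigenfunction with $\operatorname{Re}\mu\ge0$, normalized by $\|W\|=1$. Since $U$ vanishes at both ends, $\langle U,W\rangle=iT$ with $T$ real. Taking the inner product of Eq. (5.9) with $W$ gives
$$\langle BW,W\rangle+i\beta-(2\beta+4icS)T=O(S)\|W\|_\mu^2.\tag{6.8}$$
By Eq. (5.2), $|T|\le(\int|W|\,dx)^2\le(1+x_\mu)\|W\|_\mu^2$. Comparison with Eq. (5.4) then shows that the mode must extend over many length scales:
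$$x_\mu\gtrsim1/\varepsilon.\tag{6.9}$$

This forces $Y$ to be small. Let $\|\cdot\|_I$ be the $L^2$ norm on $I=(0,x_\mu)$. The identity
$$Y=4(aW-Z)+(1-4b)Y\tag{6.10}$$
gives $\|Y\|_I\lesssim\|W\|_\mu+y$. Consequently
$$\sup_I|Y|^2\le x_\mu^{-1}\|Y\|_I^2+2\|Y\|_I\|Y'\|_I\lesssim\varepsilon\,(\|W\|_\mu+y)^2.$$
Beyond $x_\mu$, $Y$ changes by at most $|g|[W]$. Hence $y\lesssim\varepsilon^{1/2}\|W\|_\mu$. Combining this with Eq. (6.7) and $\|W\|_\mu^2=1+[W]^2$, we find
$$\|W\|_\mu\lesssim1,\qquad y+[W]\lesssim\varepsilon^{1/2}.\tag{6.11}$$

The real and imaginary parts of Eq. (6.8) now read
$$2\beta T=4+O(\varepsilon),\qquad4cST=\beta+\operatorname{Im}\mu\,\|e^xW\|^2+O(S).\tag{6.12}$$
The first is impossible if $\beta=0$, which proves stability without shear. For $\beta>0$ we eliminate $T$ and obtain
$$8cS\,[1+O(\varepsilon)]=\beta^2+\beta\operatorname{Im}\mu\,\|e^xW\|^2.$$
By Eq. (6.11) the last term is $O(\beta^2+\beta S)$. There is thus a constant $A_0\ge1$, depending only on $\mathcal Q_*$, such that
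$$S\le A_0\beta^2,\qquad\Delta=\beta^{-1}\operatorname{Im}\mu\,\|e^xW\|^2+O(\beta).\tag{6.13}$$
In particular $\varepsilon\lesssim\beta$ and $p=2i\beta+O(\beta^2)$. The next estimate is used both here and in Section VII.

**Lemma.** *If $S\le A_0\beta^2$ and $x_\mu\le6\pi/\beta$, every solution of Eq. (5.9) satisfies*
$$\|W\|_\mu\lesssim\beta^{-1/2}|C|,\qquad X(L)Y(L)=C\left[1+O(\beta^{3/2})\right].\tag{6.14}$$

*Proof.* Equations (5.2) and (6.1) give $|p|\int|b|\,dx\lesssim1$, so $X$ and $1/X$ are bounded. Equation (6.7) gives $\|W\|_\mu\lesssim\beta^{-1/2}y$ and $[W]+\sup|W|\lesssim y$. The first bound in Eq. (6.6) then yields $\|Z\|_\mu\lesssim\beta y$, whence $\int|Z|\,dx\lesssim\beta^{1/2}y$. Integrating Eq. (6.5), we get $|XY-C|\lesssim\beta^{3/2}y$ throughout $[0,L]$. Thus $y\lesssim|C|$, and Eq. (6.14) follows. ∎

We return to the eigenfunction and distinguish two cases.

*Case 1: $x_\mu\le6\pi/\beta$.* By the lemma $C\ne0$, and Eq. (5.10) gives $e^{p\ell/4}=X(L)=1+O(\beta^{3/2})$. Hence $\ell=n\zeta_1+O(\beta^{1/2})$ for some integer $n$, where
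$$\zeta_1=\frac{8\pi i}{p}=\frac{4\pi}{\beta}\,\frac{1+i\beta/4}{1+i\beta(1+\Delta)/4}=\frac{4\pi}{\beta}-i\pi\Delta+O(\beta).\tag{6.15}$$
Since $\ell=x_\mu+O(1)$ and $\beta^{-1}\lesssim x_\mu\le6\pi/\beta$, we must have $n=1$. Therefore
$$x_\mu=\frac{4\pi}{\beta}+O(1),\qquad\pi\Delta=-\operatorname{Im}\ell+O(\beta^{1/2}).\tag{6.16}$$
It follows that $L\ge4\pi/\beta-O(1)$ and, by Eq. (6.2), that $|\Delta|\le1/\pi+O(\beta^{1/2})$. If $L\ge4\pi/\beta+\ln(1/\beta)$, Eq. (6.3) applies with error $O(\beta)$. Then $\mu$ is given by Eq. (4.4), and $\operatorname{Im}\ell=-\frac12\arg\mu+O(\beta)$. This gives $|\Delta|\le\frac14+O(\beta^{1/2})$.

*Case 2: $x_\mu>6\pi/\beta$.* Let $J=(0,6\pi/\beta)$. On $J$, Eq. (6.1) gives $\int_0^xb\,dx=x/4+O(\beta^{-1/2})$, so $|X|=1+O(\beta^{1/2})$. Since $\|Z\|\lesssim\beta$, Eq. (6.5) gives $XY=C+O(\beta^{3/2})$ on $J$. On the other hand, Eqs. (6.10) and (6.11) give $\|Y\|_J\le4+O(\beta^{1/2})$. Together these imply
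$$\frac{6\pi}{\beta}|C|^2\le16+O(\beta^{1/2}).\tag{6.17}$$
Next, $aW-Cb=Z-gbU$. By Eqs. (5.3) and (6.6), $|\mu|^{1/2}\|e^x(aW-Cb)\|\lesssim\beta$. Using Eqs. (6.1) and (6.2), we obtain
$$\operatorname{Im}\mu\,\|e^xW\|^2=-\tfrac14|C|^2\operatorname{Im}\ell+O(\beta^{3/2}).$$
Equations (6.13) and (6.17), with $|\operatorname{Im}\ell|\le1$, now give
$$|\Delta|\le\frac{2}{3\pi}+O(\beta^{1/2})<\frac14.\tag{6.18}$$
In this case $L>6\pi/\beta$ automatically.

The two cases prove (i), (ii) and the stability assertion of (iii), provided that $A$ exceeds the implied constants.

## VII. Linear Stability: Existence of the growing mode

Assume that $L\ge4\pi/\beta+\ln(1/\beta)$ and $|\Delta|\le\frac14-A\beta^{1/2}$. Then $S<\beta^2\le A_0\beta^2$. We write
$$\mu=4e^{-2\gamma_E-2\zeta},\qquad|\zeta-\zeta_1|<1,\qquad|\operatorname{Im}\zeta|<\pi/4.\tag{7.1}$$
In this region $\operatorname{Re}\mu>0$ and $x_\mu=4\pi/\beta+O(1)$. The lemma therefore applies, and Eq. (6.3) gives $\ell=\zeta+O(\beta)$. The norms $\|\cdot\|_\mu$ are uniformly equivalent over the region. We may thus define $E$ with one fixed projection, which makes it analytic in $\zeta$.

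Consider the operator
$$W\mapsto(B+i\beta+SE)W+g\int_0^xW\,dx$$
from $\mathcal H$ to its dual. The first term is invertible by Eq. (5.4), and the second is compact. The lemma with $C=0$ shows that their sum is injective, so it is invertible by the Fredholm alternative. Equation (5.9) with $C=1$ therefore has a unique solution, which is nonzero and analytic in $\zeta$.

This solution satisfies Eq. (5.10) exactly when the analytic function $G(\zeta)=X(L)[1-Y(L)]$ vanishes. Using Eq. (6.14) and $e^{p\zeta_1/4}=1$, we find
$$G(\zeta)=e^{p(\ell-\zeta_1)/4}-1+O(\beta^{3/2})=\frac p4\left[\zeta-\zeta_1+O(\beta^{1/2})\right].\tag{7.2}$$
Choose $A_1$ larger than the last implied constant, which does not depend on $A$. By Eq. (6.15), the closed disk $|\zeta-\zeta_1|\le A_1\beta^{1/2}$ lies in the region (7.1) if $A\ge A_1$ and $\varepsilon_*$ is small enough. Rouché's theorem gives a zero of $G$ in this disk. The corresponding $\mu$ is an eigenvalue with positive real part, and Eqs. (6.15) and (7.1) give Eq. (4.4). This completes the proof of the theorem. ∎

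## VIII. Discussion

The proof suggests a simple picture of the instability. A stream function $rUe^{i\theta}$ with slowly varying $U$ describes a flow that is nearly uniform at each length scale. To leading order $U$ is proportional to $1-r^s$, where
$$s=-\frac p4=-\frac{i\beta}{2}+cS-\frac{\beta^2}{8}+O(\beta^3).\tag{8.1}$$
The swirl carries $U$ around a circle in the complex plane as $\ln r$ increases. One turn requires $\ln r=4\pi/\beta$, which explains the minimum width of the film. Viscosity shrinks the circle at the rate $\beta^2/8$, and the electrical force expands it at the rate $cS$.

A mode exists when $U$ returns to zero. The oscillatory viscous layer that terminates the mode can make up a small mismatch, because $|\operatorname{Im}\ell|$ can reach $\pi/4$. This sets the width of the tongue. In Eq. (8.1) the electrical force acts as a weak outflow through the inner edge would, opposite in sign to the suction treated in Ref. [10].

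The first of Eqs. (6.12) shows that the Reynolds stress supplies almost all of the energy lost to viscosity. That stress vanishes when the radial profile of the stream function is a constant multiple of a real function. The sheared calculations of Ref. [1] used one real radial function for the stream function, so they could not contain this mechanism.

The theorem has three further consequences.

First, the conducting state is re-entrant. As the voltage rises at fixed rotation rate, stability is lost near $\mathcal R=3\beta^2L^2/32c$ and regained near $\mathcal R=5\beta^2L^2/32c$. It then persists at least up to $\varepsilon_*L^2$. The two critical currents are asymptotically proportional to $\omega$, independent of $r_o$, and in the ratio $\sqrt{5/3}$.

Second, the direction of travel reverses across the tongue. Near its edges Eq. (6.18) excludes Case 2, so every neutral mode obeys Eq. (4.4). The frame correction $\beta\alpha^2$ is negligible compared with $|\mu|$. The pattern therefore travels with the inner electrode at the lower edge and against it at the upper edge.

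Third, shear can keep the threshold bounded while the unsheared threshold diverges. Choose $\beta$ so that $4\pi/\beta+\ln(1/\beta)=L$. Equation (4.5) then gives
$$\lim_{\alpha\to0}\mathcal R_c=\frac{3\pi^2}{2(2\ln2-1)}\approx38.3,\qquad\frac{\mathcal R_c(\alpha,\mathcal Re)}{\mathcal R_c(\alpha,0)}=O(L^{-2}).\tag{8.2}$$
This limit is less than half the unsheared narrow-gap value $91.84$ quoted in Ref. [1]. No rotation rate in our range does much better. By (i) and (ii), $\mathcal R_c\ge2\pi(\pi-1)/c-o(1)$ as $\alpha\to0$, uniformly for $\beta\le\varepsilon_*$, and $2\pi(\pi-1)/c\approx34.8$.

The result has definite limits. It concerns normal modes, and we have not evaluated $\varepsilon_*$ or $A$. In the transitional range $4\pi/\beta-A<L<4\pi/\beta+\ln(1/\beta)$ we have only the bound (ii). The instability requires $\alpha\lesssim e^{-4\pi/\beta}$, and its growth rate is exponentially small. Although $\mathcal Q$ is arbitrary, the gap-based $\mathcal P$ is then small and the gap-based $\mathcal Re$ is large. There is thus no conflict with the suppression computed and measured for $0.33\le\alpha\le0.80$ [1,3]. We do not know the largest radius ratio at which Eq. (1.1) fails.

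## IX. Summary and Conclusion

We have analyzed the exact nonlocal stability equations of sheared annular electroconvection at small rotation rate and small current, for every radius ratio. Only the mode $m=\pm1$ can grow in this regime. The electrical force on it reduces to a local term with coefficient $2\ln2-1$, plus a remainder that is controlled uniformly in the frequency and in the width of the film.

In a sufficiently wide film this mode is unstable, to leading order, precisely when
$$\frac{3}{32}<\frac{(2\ln2-1)\,\mathcal R}{\beta^2\ln^2\alpha}<\frac{5}{32}.$$
Couette shear is therefore not always stabilizing, and it can lower the onset of electroconvection by an arbitrarily large factor. Natural next steps are to follow the tongue numerically to larger $\beta$ and $\alpha$, with a fully resolved complex radial profile, and to determine the nonlinear states inside it.

## Appendix

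### 1. The charge operator

On functions proportional to $e^{i\theta}$, the operator $\Lambda$ consists of the Hankel transform of order one, multiplication by the wavenumber $k$, and the same transform again. We use the integral [11]
$$\int_0^\infty\xi^\nu J_1(\xi)\,d\xi=2^\nu\frac{\Gamma(1+\nu/2)}{\Gamma(1-\nu/2)},\qquad-2<\operatorname{Re}\nu<\tfrac12.$$
Represent $f\in C_c^\infty(0,L)$ as a Mellin integral of the powers $r^s=e^{sx}$. Its Mellin transform is entire and decays rapidly on vertical lines, so the contour can be shifted between the two steps. The first Hankel transform uses $\nu=s+1$ and the second uses $\nu=-s$. It follows that $M$ multiplies $e^{sx}$ by
$$\lambda(s)=\frac{2\,\Gamma\!\left(\frac{3+s}{2}\right)\Gamma\!\left(1-\frac s2\right)}{\Gamma\!\left(\frac{1-s}{2}\right)\Gamma\!\left(1+\frac s2\right)}.\tag{A1}$$
This function is analytic for $-3<\operatorname{Re}s<2$, and Stirling's formula gives $|\lambda(s)|\lesssim1+|s|$ for $|\operatorname{Re}s|\le1$. Also $\lambda(0)=1$, and
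$$\lambda'(0)=\frac12\left[\frac{\Gamma'}{\Gamma}\!\left(\tfrac32\right)+\frac{\Gamma'}{\Gamma}\!\left(\tfrac12\right)-2\frac{\Gamma'}{\Gamma}(1)\right]=1-2\ln2=-c.\tag{A2}$$
Thus $|\lambda(ik)-1+ick|\lesssim k^2$ for all real $k$, and Plancherel's theorem gives Eq. (5.6).

The operators $e^{\pm x}Me^{\mp x}$ have Fourier multipliers $\lambda(ik\mp1)$, so $\|e^{\pm x}Mf\|\lesssim\|e^{\pm x}f\|_{H^1}$. With Eq. (5.3), this is the second part of Eq. (5.5). The first part holds because $2\pi\langle e^xMf,f\rangle$ is the quadratic form of the positive operator $\Lambda$, evaluated at $fe^{i\theta}$. All three statements extend to $\mathcal H$ by density.

### 2. The viscous response function

Let $\tau(x)=\min\{1,x,(x_\mu-x)_+\}$, so that $[\tau]\lesssim1$. For $w\in\mathcal H$,
$$\int_0^Lw\,B\left(b-\frac\tau4\right)dx=\int_0^L\left[(1-\tau)w-\tfrac14\tau'w'-\tfrac14\mu e^{2x}\tau w\right]dx=O(\sup|w|+[w]),\tag{A3}$$
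where we have used Eq. (5.2). Equation (5.4) gives $\|b-\tau/4\|_\mu\lesssim1$, which implies Eq. (6.1).

Now take $w=b$ in Eq. (A3). Since $B$ is symmetric in the unconjugated pairing and $Bb=1$, the left side equals $\int(b-\tau/4)\,dx$. Hence $\ell=x_\mu+O(1)$. The second part of Eq. (6.2) is the imaginary part of $\langle Bb,b\rangle=\bar\ell/4$.

To bound $\operatorname{Im}\ell$ for $\mu\ne0$, we use the real Dirichlet eigenfunctions defined by $-f_j''+4f_j=\nu_je^{2x}f_j$ and $\|e^xf_j\|=1$. The $\nu_j$ are positive. With $d_j=\int f_j\,dx$,
$$b=\sum_j\frac{d_jf_j}{\nu_j+\mu},\qquad\ell=4\sum_j\frac{d_j^2}{\nu_j+\mu}.$$
For $\operatorname{Re}\mu\ge0$ we have $|\nu_j+\mu|^2\ge\frac12(\nu_j+|\mu|)^2$. Therefore
$$|\operatorname{Im}\ell|\le8|\mu|\,\|e^x\tilde b\|^2,\tag{A4}$$
where $\tilde b$ is the response with $\mu$ replaced by $|\mu|$.

Put $\xi=|\mu|^{1/2}e^x$. The function $b_\infty=\xi^{-2}-\frac12K_2(\xi)$ solves $-b_\infty''+(4+\xi^2)b_\infty=1$ on the whole $x$ axis. It is positive, because $\xi^2K_2(\xi)$ decreases from 2. The maximum principle gives $0\le\tilde b\le b_\infty$. We multiply the equation for $b_\infty$ by $b_\infty'$ and integrate, using $b_\infty(-\infty)=\frac14$ and $b_\infty=O(\xi^{-2})$ at $+\infty$. The result is $\int\xi^2b_\infty^2\,dx=\frac18$. Equation (A4) then gives $|\operatorname{Im}\ell|\le1$.

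Finally, let $1\le x_\mu\le L-1$, and put $\kappa=\mu^{1/2}$ and $\xi=\kappa e^x$. Then $|\kappa|=e^{-x_\mu}$ and $|\arg\kappa|\le\pi/4$. The function $\kappa^2K_2(\kappa)$ has no zeros in this sector and tends to 2 at the origin [11]. The decaying solution of $Bb_e=1$ on $x>0$ with $b_e(0)=0$ is
$$b_e=\frac1{\xi^2}-\frac{K_2(\xi)}{\kappa^2K_2(\kappa)}.$$
Using $d(K_1/\xi)/d\xi=-K_2/\xi$ and $K_2=K_0+2K_1/\xi$, we find
$$4\int_0^\infty b_e\,dx=\frac{2K_0(\kappa)}{\kappa^2K_2(\kappa)}=-\ln\frac\kappa2-\gamma_E+O(e^{-x_\mu}).\tag{A5}$$
For $x\ge L-1$, both $b_e$ and $b_e'$ are $O(|\xi|^{-2})$. Let $\tau_1=\min(1,L-x)$. The symmetry of $B$ gives
$$\int_0^L(b-\tau_1b_e)\,dx=\int_{L-1}^L\left[(1-\tau_1)b+\tau_1'(b_e'b-b_eb')\right]dx.$$
This is $O(e^{x_\mu-L})$, by Eq. (6.1) and the bound $\int_{L-1}^L|b|\,dx\lesssim e^{x_\mu-L}[b]$. The tail $\int_{L-1}^\infty|b_e|\,dx$ obeys the same bound. Equation (A5) now yields Eq. (6.3).
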